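\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sI}{\mathsf I}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sH}{\mathsf H}
\newcommand{\sA}{\mathsf A}
\newcommand{\sM}{\mathsf M}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Algebraic conditions for traveling waves\\ of degenerate diffusive equations on networks}
\author{Claude}
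\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study traveling waves of advection-diffusion equations, possibly degenerate, on a star graph with $m$ incoming edges and conservation of the flux at the node. The known necessary and sufficient condition for their existence involves the unknown profiles. We eliminate the profiles for every $m$. For continuous data, the non-stationary waves with given end states correspond to the solutions of an explicit polynomial system; up to translations there are at most $m!$ of them, and this bound is optimal. For analytic data we give a criterion made of finitely many explicit equations, which fails for smooth data. For rational data, existence is a computable semialgebraic condition on the coefficients. As applications, we determine all non-stationary waves for quadratic fluxes with polynomial diffusivities and for logarithmic fluxes with constant diffusivities.
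\end{abstract}

\section{Introduction}

A front that moves along an edge of a network is usually deformed when it meets a node. It keeps its shape only if the equations on the edges fit together, and one would like to read this property from their coefficients. We address this question for the equations
\begin{equation}\label{e:pde}
\rho_{h,t}+f_h(\rho_h)_x=\bigl(D_h(\rho_h)\rho_{h,x}\bigr)_x,\qquad h=1,\dots,m+n,
\end{equation}
on a junction of $m$ incoming and $n$ outgoing roads. They are a diffusive version of the traffic model of Lighthill, Whitham and Richards \cite{LW,Ri}. The incoming fluxes are distributed among the outgoing roads in fixed proportions, and the densities $\rho_h$ may jump at the node.

Traveling waves that are continuous at the nodes were studied in \cite{vB} for semilinear parabolic equations and in \cite{MR} for the Benjamin--Bona--Mahony equation. Explicit fronts of the Burgers equation, with one incoming edge and a weighted continuity condition, are given in \cite{SMM}. The closest work is that of Corli, di Ruvo, Malaguti and Rosini \cite{CDMR}, whose setting we adopt. By their main result \cite[Theorem~4.12]{CDMR}, a non-stationary wave exists if and only if there are end states that balance the fluxes, and incoming profiles such that certain linear combinations of them solve the profile equations of the outgoing roads. This condition contains $m$ solutions of differential equations, each with a free shift, and must be tested on the whole line. In \cite{CDMR} the profiles are eliminated for proportional data when the density is continuous at the node, and for quadratic or logarithmic fluxes when $m=1$. We know of no later work that eliminates them in general.

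Here we do so for all $m$ and $n$, treating degenerate and non-degenerate waves together. Theorem~\ref{t:moments} only needs continuous $f_h$ and $D_h$, whereas \cite{CDMR} assumes $C^1$ data. It reduces the problem to polynomial equations whose coefficients are explicit integrals of the data. At most $m$ of these equations already leave no more than $m!$ candidates for the wave. The bound is attained, and the system, which is infinite, cannot be truncated uniformly even for $C^\infty$ data. For analytic data, Theorem~\ref{t:analytic} gives a finite criterion: the compatibility conditions at the node, up to order $m(m+1)/2$, must hold along an arc. For rational data, Theorem~\ref{t:rational} shows that all moving components of a wave are algebraic functions, of bounded degree, of the solution of one scalar equation. Existence is then decided by finitely many polynomial equations and inequalities in the coefficients.

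The non-stationary waves constructed in \cite{CDMR} are all \emph{synchronized}: after normalization, the flux at the node is the same function of time on each road. This is automatic if $m=1$, but we show that it fails for $m=2$, already for cubic fluxes with linear diffusivities. We prove that it holds for every $m$ for quadratic fluxes with arbitrary polynomial diffusivities, and for logarithmic fluxes with constant diffusivities. This gives complete and explicit conditions for these models.

Some of our tools come from other subjects. The count $m!$ has a counterpart in the method of moments for Gaussian mixtures with unknown means \cite{LAR}. The proof of Theorem~\ref{t:analytic} is a variant of Abel's elimination method for functional equations, see \cite{PP}. Algebraic relations between solutions of autonomous equations were studied in \cite{Ro,HI,NPT}. In particular, it is proved in \cite[Section~3]{NPT} that two equations with algebraically dependent solutions are pull-backs of a common one, and divisors of residues are used in \cite[Section~5]{NPT}. What Theorem~\ref{t:rational} adds is that the node condition forces all moving components to be pairwise dependent, with a uniform bound on the degrees.

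Section~\ref{s:model} describes the model, and Section~\ref{s:single} puts the waves of one equation in a normal form. The three criteria are proved in Section~\ref{s:net}. Section~\ref{s:sync} concerns synchronization and the sharpness of the criteria. Sections~\ref{s:quad} and~\ref{s:log} treat quadratic and logarithmic fluxes; two lemmas needed there are proved in Appendices~\ref{a:gamma} and~\ref{a:log}.

\section{The model}\label{s:model}

Let $\sI=\{1,\dots,m\}$, $\sJ=\{m+1,\dots,m+n\}$ and $\sH=\sI\cup\sJ$. Equation \eqref{e:pde} is posed for $t\in\R$, with $x\le0$ if $h\in\sI$ and $x\ge0$ if $h\in\sJ$. The densities take values in $[0,1]$. Throughout the paper we assume, for each $h\in\sH$:
\begin{itemize}
\item[(f)] $f_h\in C([0,1])$ is strictly concave and vanishes at $0$ and $1$;
\item[(D)] $D_h\in C([0,1])$ is positive in $(0,1)$.
\end{itemize}
We call $f_h$ and $D_h$ the \emph{data}. Since no derivative is required, (f) includes the flux $-\rho\ln\rho$.

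Let $F_h=f_h(\rho_h)-D_h(\rho_h)\rho_{h,x}$. The last term means $\mathcal D_h(\rho_h)_x$, where $\mathcal D_h$ is a primitive of $D_h$. As in \cite{CDMR}, the roads are coupled by
\begin{equation}\label{e:node}
F_j(t,0^+)=\sum_{i\in\sI}\alpha_{i,j}F_i(t,0^-)\qquad\text{for a.e. }t\in\R,\quad j\in\sJ,
\end{equation}
where $\alpha_{i,j}>0$ and $\sum_{j\in\sJ}\alpha_{i,j}=1$.

\section{Traveling waves on one road}\label{s:single}

We first recall the profiles of one equation. We then describe them through the flux that they produce at the node.

\begin{definition}
A \emph{traveling wave} of the $h$-th equation is a function $\phi_h(x-c_ht)$, where the \emph{profile} $\phi_h:\R\to[0,1]$ is continuous and non-constant, has \emph{end states} $\ell_h^\pm=\phi_h(\pm\infty)$, and satisfies in the sense of distributions
\begin{equation}\label{e:profile}
\mathcal D_h(\phi_h)''=g_h(\phi_h)',\qquad g_h(\rho)=f_h(\rho)-c_h\rho .
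\end{equation}
It is \emph{stationary} if $c_h=0$.
\end{definition}

The next statement is classical, see \cite[Theorem~9.1]{GK} and \cite[Theorem~3.2]{CDMR}.

\begin{proposition}\label{p:single}
A profile with speed $c_h$ and end states $\ell_h^\pm$ exists if and only if
\begin{equation}\label{e:RH}
\ell_h^-<\ell_h^+,\qquad c_h=\frac{f_h(\ell_h^+)-f_h(\ell_h^-)}{\ell_h^+-\ell_h^-}.
\end{equation}
It is non-decreasing, unique up to shifts, and $F_h=c_h\phi_h+g_h(\ell_h^\pm)$.
\end{proposition}

\begin{proof}
By \eqref{e:profile}, $y=\mathcal D_h(\phi_h)$ is a $C^1$ solution of $y'=g_h(\mathcal D_h^{-1}(y))-k$ for some constant $k$. Solutions of a scalar autonomous equation are monotone, so $\ell_h^-\ne\ell_h^+$. As $y$ is bounded, $k=g_h(\ell_h^\pm)$. This gives the formulas for $c_h$ and $F_h$. By strict concavity $g_h>k$ between the end states, whence $\ell_h^-<\ell_h^+$. Separation of variables determines $y$ up to a shift. It also constructs $y$, which is continued as a constant if an end state is reached.
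\end{proof}

From now on \eqref{e:RH} is understood. Set
\[
q_h^-=\min\{f_h(\ell_h^-),f_h(\ell_h^+)\},\quad
q_h^+=\max\{f_h(\ell_h^-),f_h(\ell_h^+)\},\quad
\Delta_h=q_h^+-q_h^-.
\]
If $c_h=0$, then $\Delta_h=0$ and $F_h\equiv q_h^\pm$. If $c_h\ne0$, let $r_h$ be the affine bijection from $[0,1]$ onto $[\ell_h^-,\ell_h^+]$ with $f_h(r_h(0))=q_h^-$; it increases exactly when $c_h>0$. We define
\begin{equation}\label{e:P}
P_h(u)=\frac{c_h^2}{\Delta_h}\,\frac{f_h(r_h(u))-q_h^--\Delta_hu}{D_h(r_h(u))},\qquad 0<u<1 .
\end{equation}
The numerator is concave and positive, and $D_h$ is bounded, so $P_h(u)\ge\varepsilon u(1-u)$ for some $\varepsilon>0$. Hence $1/P_h$ has a unique primitive $T_h$ with $\int_0^1T_h\dd u=0$, and
\begin{equation}\label{e:Tbound}
|T_h(u)|\le C\,\bigl|\ln\bigl(u(1-u)\bigr)\bigr|,\qquad T_h(1^-)=\infty .
\end{equation}
The second property holds because $q_h^+>0$: the point $r_h(1)$ lies in $(0,1)$, where $f_h$ is locally Lipschitz and $D_h$ is positive. Let $U_h:\R\to[0,1)$ be the inverse of $T_h$, extended by $0$ for $t\le T_h(0^+)$. The wave is \emph{degenerate} if $T_h(0^+)$ is finite.

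\begin{lemma}\label{l:trace}
If $c_h\ne0$, the profiles with end states $\ell_h^\pm$ are given by
\[
\phi_h(c_ht)=r_h(u_h(t)),\qquad u_h(t)=U_h(t-\sigma_h),\qquad\sigma_h\in\R .
\]
Moreover, $F_h(-t,0)=q_h^-+\Delta_hu_h(t)$.
\end{lemma}

\begin{proof}
Define $u_h$ by the first formula. The affine function $c_hr_h(u)+g_h(\ell_h^\pm)$ equals $q_h^-$ at $0$ and $q_h^+$ at $1$, which gives the expression of $F_h$. Where $0<u_h<1$ we have $\Delta_hu_h'=c_h^2\phi_h'=c_h^2(f_h(\phi_h)-F_h)/D_h(\phi_h)$. This is the equation $u_h'=P_h(u_h)$.
\end{proof}

We call $u_h$ the \emph{trace} of the wave, and $\sigma_h$ its \emph{shift}.

\section{Traveling waves in the network}\label{s:net}

A traveling wave of problem \eqref{e:pde}, \eqref{e:node} consists of one traveling wave for each road, such that \eqref{e:node} holds. It is \emph{non-stationary} if some speed is nonzero. Stationary waves are characterized in \cite[Theorem~4.7]{CDMR}, so below ``wave'' means non-stationary traveling wave in the network. When counting waves, we identify those that differ by a time translation and by shifts of their stationary components.

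\subsection{Reduction to the traces}

Given the end states, put $\sA=\{i\in\sI:c_i\ne0\}$, $\mu=|\sA|\le m$ and $\sM=\sA\cup\sJ$. We say that the end states are \emph{admissible} if
\begin{equation}\label{e:adm}
\sA\ne\emptyset,\qquad q_j^\pm=\sum_{i\in\sI}\alpha_{i,j}q_i^\pm,\quad j\in\sJ .
\end{equation}
In this case $\Delta_j=\sum_{i\in\sA}\alpha_{i,j}\Delta_i>0$. Thus $\sM$ is the set of roads with nonzero speed, and
\[
\beta_{i,j}=\alpha_{i,j}\frac{\Delta_i}{\Delta_j}>0\quad(i\in\sA,\ j\in\sJ),\qquad\sum_{i\in\sA}\beta_{i,j}=1 .
\]
The following is a normalized form of \cite[Lemma~4.3 and Proposition~4.8]{CDMR}.

\begin{proposition}\label{p:red}
Profiles $\phi_1,\dots,\phi_{m+n}$ form a wave if and only if their end states are admissible and their traces satisfy
\begin{equation}\label{e:mix}
u_j=\sum_{i\in\sA}\beta_{i,j}u_i\quad\text{in }\R,\qquad j\in\sJ .
\end{equation}
\end{proposition}

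\begin{proof}
Insert the fluxes from Lemma~\ref{l:trace} into \eqref{e:node}. The limits $t\to\pm\infty$ give the equalities in \eqref{e:adm}, and these show that all speeds vanish if $\sA=\emptyset$. Under \eqref{e:adm}, subtracting $q_j^-$ and dividing by $\Delta_j$ turns \eqref{e:node} into \eqref{e:mix}.
\end{proof}

It remains to decide which admissible end states carry a wave. In the rest of this section admissible end states are fixed, and sums over $i$ run over $\sA$.

\subsection{The case of continuous data}

By \eqref{e:Tbound}, the formula
\[
M_{h,k}(\sigma)=\int_0^1\bigl(\sigma+T_h(u)\bigr)^k\dd u
\]
defines a monic polynomial of degree $k$, which depends only on the data and the end states. In particular $M_{h,1}(\sigma)=\sigma$.

\begin{theorem}\label{t:moments}
Assume {\rm(f)} and {\rm(D)}. The waves with given admissible end states correspond bijectively, through their shifts, to the solutions $\sigma\in\R^\sM$ with $\sigma_{m+1}=0$ of
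\begin{equation}\label{e:moments}
\sum_i\beta_{i,j}M_{i,k}(\sigma_i)=M_{j,k}(\sigma_j),\qquad j\in\sJ,\quad k\ge1 .
\end{equation}
The $\mu$ equations with $j=m+1$ and $k\le\mu$ have at most $\mu!$ solutions $(\sigma_i)_{i\in\sA}$. In particular, there are at most $\mu!\le m!$ such waves.
\end{theorem}

\begin{proof}
A time translation adds the same constant to all shifts, so we may normalize $\sigma_{m+1}=0$. The trace $u_h$ is the distribution function of a probability measure on $\R$. The substitution $t=\sigma_h+T_h(u)$ shows that its $k$-th moment is $M_{h,k}(\sigma_h)$. Thus \eqref{e:moments} says that the two sides of \eqref{e:mix} have the same moments. By \eqref{e:Tbound}, $\int e^{\varepsilon|t|}\dd u_j(t)<\infty$ for small $\varepsilon>0$, and a probability measure with this property is determined by its moments \cite[Theorem~30.1]{Bi}. Hence \eqref{e:moments} is equivalent to \eqref{e:mix}.

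The terms of highest degree in the $\mu$ selected equations are $\sum_i\beta_{i,m+1}\sigma_i^k$, $1\le k\le\mu$. Suppose that they vanish at a nonzero point of $\C^\mu$, and let $z_1,\dots,z_l$ be the distinct nonzero values of its coordinates. Then $B_1z_1^k+\dots+B_lz_l^k=0$ for $1\le k\le l$, with positive $B_1,\dots,B_l$. This contradicts Vandermonde's formula. So the homogenized equations have no solution at infinity. Their solution set is therefore finite, and by B\'ezout's theorem it has at most $1\cdot2\cdots\mu$ points. Finally, the equations with $k=1$ give $\sigma_j=\sum_i\beta_{i,j}\sigma_i$ for every $j$.
\end{proof}

For instance, if $\sA=\{1,2\}$ and $V_h=\int_0^1T_h^2\dd u$, the equations with $k\le2$ give
\[
\beta_{1,j}\beta_{2,j}(\sigma_1-\sigma_2)^2=V_j-\beta_{1,j}V_1-\beta_{2,j}V_2 .
\]

\subsection{The case of analytic data}

Suppose now that the data are real-analytic in $(0,1)$; nothing more is assumed at the endpoints. Then $P_h$ is analytic in $(0,1)$, and $u_h$ is analytic on $\{u_h>0\}=(\omega_h,\infty)$, where $\omega_h=\sigma_h+T_h(0^+)\ge-\infty$. On this interval $u_h^{(k)}=P_{h,k}(u_h)$, with
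\[
P_{h,0}(u)=u,\qquad P_{h,k+1}=P_h\,P_{h,k}' .
\]
The next lemma is the analogue of \cite[Lemma~4.10]{CDMR}.

\begin{lemma}\label{l:edge}
For a wave with analytic data, $\omega_h$ does not depend on $h\in\sM$.
\end{lemma}

\begin{proof}
By \eqref{e:mix}, $\omega_j=\min_i\omega_i$. Suppose that $\omega^*=\max_i\omega_i>\omega_j$. The sum of the terms $\beta_{i,j}u_i$ with $\omega_i=\omega^*$ is analytic near $\omega^*$, since all other terms of \eqref{e:mix} are. But it vanishes to the left of $\omega^*$ and is positive to the right.
\end{proof}

Consider the following finite system, with unknown $z\in(0,1)^\sM$:
\begin{equation}\label{e:jets}
P_{j,k}(z_j)=\sum_i\beta_{i,j}P_{i,k}(z_i),\qquad j\in\sJ,\quad 0\le k\le K=\frac{\mu(\mu+1)}2 .
\end{equation}

\begin{theorem}\label{t:analytic}
Assume {\rm(f)}, {\rm(D)}, and that the data are analytic in $(0,1)$. A wave with given admissible end states exists if and only if the following holds.
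\begin{itemize}
\item[$(\mathcal T_a)$] System \eqref{e:jets} is satisfied along an analytic arc on which no coordinate is constant. At some point $z$ of this arc, the value $\int_0^{z_h}\mathrm du/P_h(u)\in(0,\infty]$ does not depend on $h\in\sM$.
\end{itemize}
\end{theorem}

The arc is not required to solve any differential equation. The second sentence of $(\mathcal T_a)$ is void when no component is degenerate, since all the integrals are then infinite.

\begin{proof}
If a wave exists, take the arc $z_h=u_h(t)$, $t>\omega_h$. Differentiating \eqref{e:mix} gives \eqref{e:jets}. The integrals equal $t-\omega_h$, so they agree by Lemma~\ref{l:edge}.

Conversely, let $z(\tau)$ be an arc as in $(\mathcal T_a)$, and put $a_h(\tau)=T_h(z_h(\tau))$. Fix $j$ and consider, near $t=0$, the analytic function
\[
G(\tau,t)=U_j\bigl(t+a_j(\tau)\bigr)-\sum_i\beta_{i,j}U_i\bigl(t+a_i(\tau)\bigr).
\]
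By \eqref{e:jets}, $\partial_t^kG(\tau,0)\equiv0$ for $k\le K$. We claim that this holds for every $k$. Otherwise
\begin{equation}\label{e:order}
G=t^N\bigl(g(\tau)+O(t)\bigr),\qquad N\ge K+1,\qquad g\not\equiv0 .
\end{equation}

Merge the terms whose functions $a_h$ differ by a constant. After relabeling, $G=\sum_{l=1}^qV_l(t+a_l(\tau))$, where $q\le\mu+1$ and the analytic functions $s_l=a_l'$ are nonzero and pairwise distinct. Put $G_0=\partial_tG$, and $G_p=\partial_\tau^pG$ for $1\le p\le q$. By the chain rule,
\[
G_p=\sum_{l=1}^qb_{p,l}(\tau,\partial_t)\,V_l'\bigl(t+a_l(\tau)\bigr),\qquad0\le p\le q .
\]
Here $b_{0,l}=1$, and for $p\ge1$ the function $b_{p,l}(\tau,\zeta)$ is a polynomial in $\zeta$ with leading term $s_l^p\zeta^{p-1}$. Let $B_p(\tau,\zeta)$ be the determinant obtained from the matrix $(b_{p,l})$ by deleting row $p$. For fixed $\tau$ the operators $b_{p,l}(\tau,\partial_t)$ commute, so the expansion of a determinant with a repeated column gives
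\begin{equation}\label{e:elim}
\sum_{p=0}^q(-1)^pB_p(\tau,\partial_t)\,G_p=0 .
\end{equation}
Every $B_p$ has degree at most $L=q(q-1)/2\le K$ in $\zeta$. The coefficient of $\zeta^L$ in $B_0$ is
\[
v(\tau)=\prod_ls_l\prod_{l<l'}(s_{l'}-s_l)\not\equiv0 .
\]
By \eqref{e:order}, the terms with $p\ge1$ in \eqref{e:elim} are $O(t^{N-L})$. The term with $p=0$ is
\[
\frac{N!}{(N-L-1)!}\,v(\tau)g(\tau)\,t^{N-L-1}+O(t^{N-L}).
\]
Hence $vg\equiv0$, which is impossible for nonzero analytic functions. This proves the claim.

Let $z(\tau_0)$ be the point named in $(\mathcal T_a)$, and choose $\sigma_h=-T_h(z_h(\tau_0))$. By the claim, \eqref{e:mix} holds near $t=0$. The numbers $\omega_h=-\int_0^{z_h(\tau_0)}\mathrm du/P_h$ have a common value $\omega$. So \eqref{e:mix} extends to $(\omega,\infty)$ by analyticity, and both sides vanish for $t\le\omega$.
\end{proof}

\subsection{The case of rational data}

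For rational data the integrals disappear in the degenerate case too, and the structure of all waves can be described.

\begin{theorem}\label{t:rational}
Assume {\rm(f)}, {\rm(D)}, and that the data are rational functions of degree at most $d$. There is a number $N$, computable from $m$, $n$ and $d$, such that a wave with given admissible end states exists if and only if the following holds.
\begin{itemize}
\item[$(\mathcal T_r)$] There are real rational functions $P$ and $R_h$, $h\in\sM$, of degree at most $N$, such that:
\begin{itemize}
\item[(i)] $R_h$ maps $[0,1]$ onto itself and $R_h'>0$ in $(0,1)$;
\item[(ii)] $R_h'\,P_h=P\circ R_h$;
\item[(iii)] $R_j^{-1}=\sum_i\beta_{i,j}R_i^{-1}$ on $[0,1]$, for $j\in\sJ$.
\end{itemize}
\end{itemize}
For each wave these functions can be chosen so that $w=R_h(u_h)$ does not depend on $h$.
\end{theorem}

We shall use the forms $\eta_h=\mathrm du/P_h(u)$ on the Riemann sphere. Since $\deg P_h\le2d+1$, the set $\Pi_h$ of poles of $\eta_h$ has at most $2d+2$ points. By \eqref{e:Tbound}, the point $1$ is a simple pole with negative residue, and $0$ is either no pole or a simple pole with positive residue. Recall that if a holomorphic map $R$ has local degree $e$ at $p$, then every nonzero meromorphic form $\eta$ satisfies
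\begin{equation}\label{e:pull}
\ord_pR^*\eta+1=e\,(\ord_{R(p)}\eta+1),\qquad\res_pR^*\eta=e\,\res_{R(p)}\eta .
\end{equation}
In particular, poles correspond to poles, and simple poles to simple poles.

\begin{proof}
Assume $(\mathcal T_r)$. By (i) and (ii), $P$ is finite and positive in $(0,1)$. If $T$ is a primitive of $1/P$, then $T\circ R_h=T_h+\sigma_h$ for some constants $\sigma_h$. The traces with these shifts are $R_h^{-1}\circ T^{-1}$, extended by $0$, and (iii) gives \eqref{e:mix}.

Conversely, consider a wave, and let $u=(u_h)_{h\in\sM}$ on the common interval $(\omega,\infty)$ of Lemma~\ref{l:edge}.

\smallskip\noindent\emph{Step 1: $u$ moves on an algebraic curve of bounded degree.}
Let $E\subset\R^\sM$ be the span of the vectors $u'(t)$, and let $r=\dim E$. By \eqref{e:mix},
\begin{equation}\label{e:E}
\xi_j=\sum_i\beta_{i,j}\xi_i\qquad\text{for }\xi\in E,\ j\in\sJ,
\end{equation}
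so $r\le\mu$. The Wronskian of linearly independent analytic functions is not identically zero. Hence $u'(t_0),\dots,u^{(r)}(t_0)$ is a basis of $E$ for some $t_0$. The curve $z=u(t)$ satisfies the rational equations
\begin{equation}\label{e:Z}
\bigl(P_{h,k}(z_h)\bigr)_{h\in\sM}-u^{(k)}(t_0)\in E\otimes\C,\qquad0\le k<r .
\end{equation}

We compute the kernel of their linearization at $u(t_0)$, which is a real linear system. Any real vector can be written as $Su'(t_0)$ with $S=\operatorname{diag}(s_h)$ real, because $u_h'(t_0)>0$. It lies in the kernel exactly when $Su^{(k+1)}(t_0)\in E$ for $0\le k<r$, that is, when $SE\subset E$. In this case $(S-s_j)^2u'(t_0)\in E$, and \eqref{e:E} gives
\[
0=\sum_i\beta_{i,j}(s_i-s_j)^2\,u_i'(t_0),\qquad j\in\sJ .
\]
Thus all $s_h$ are equal, and the kernel is the line spanned by $u'(t_0)$.

By the implicit function theorem, the complex solutions of \eqref{e:Z} near $u(t_0)$ are just the points $u(t)$ with $t\in\C$ near $t_0$. After clearing denominators, the irreducible component through $u(t_0)$ is therefore an algebraic curve. By B\'ezout's inequality \cite[Example~12.3.1]{Fu}, its degree is at most the product of the degrees of the equations. So it is at most a number $B$ computable from $m$, $n$, $d$. Let $X$ be the compact Riemann surface that normalizes the curve. The coordinates $z_h$ are non-constant meromorphic functions on $X$, with local degrees $e_h(p)\le B$.

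\smallskip\noindent\emph{Step 2: a common function of bounded degree.}
Near $u(t_0)$ all the forms $z_h^*\eta_h$ equal $\mathrm dt$, so they coincide on $X$. By \eqref{e:pull}, their set of poles is $\Pi=z_h^{-1}(\Pi_h)$ for every $h$. Consider the linear system
\[
\sum_{a\in\Pi_h}\nu_{h,a}=0,\qquad e_h(p)\,\nu_{h,z_h(p)}=e_k(p)\,\nu_{k,z_k(p)}\qquad(h,k\in\sM,\ p\in\Pi).
\]
By the residue theorem and \eqref{e:pull}, it has the nonzero solution $\nu_{h,a}=\res_a\eta_h$. It has at most $(m+n)(2d+2)$ unknowns, and integer coefficients of size at most $B$. Cramer's rule then gives a nonzero integer solution $\nu$ of computably bounded size.

The divisor $\sum_a\nu_{h,a}[a]$ has degree zero, so it is the divisor of a rational function $W_h$. The functions $W_h\circ z_h$ have the same nonzero divisor on $X$. After multiplying each $W_h$ by a constant, $W_h(u_h(t))$ is thus a non-constant function that does not depend on $h$. Its real or its imaginary part is a non-constant element of the field
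\[
\mathcal F=\bigcap_{h\in\sM}\R(u_h),
\]
of degree at most $2\deg W_h$ in $u_h$.

\smallskip\noindent\emph{Step 3: conclusion.}
By L\"uroth's theorem, $\mathcal F=\R(w)$ for some $w$. Write $w=R_h(u_h)$; then $\deg R_h=[\R(u_h):\mathcal F]\le2\deg W_h$. Each field $\R(u_h)$ is closed under $\mathrm d/\mathrm dt$, hence so is $\mathcal F$. Thus $w'=P(w)$ for a real rational function $P$. This is (ii), and it gives $\deg P\le2\deg R_h+2d+1$.

Equivalently, $\eta_h=R_h^*\eta_0$ with $\eta_0=\mathrm dw/P(w)$. The form $\eta_h$ has no zero or pole in $(0,1)$. By \eqref{e:pull}, $R_h$ is unramified there and omits the value $R_h(1)$, which is a pole of $\eta_0$. Also $R_h(0)\ne R_h(1)$, since otherwise $\eta_h$ would have a negative residue at $0$. Therefore $w$ runs monotonically along an arc of $\R\cup\{\infty\}$ with distinct endpoints. Composing with a real M\"obius map, we may assume that $w$ increases from $0$ to $1$. Then (i) holds, and (iii) follows from \eqref{e:mix}.
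\end{proof}

\begin{corollary}
Fix $m$, $n$ and $d$. For rational data of degree at most $d$, the existence of a wave is equivalent to a finite Boolean combination of polynomial equations and inequalities in the $\alpha_{i,j}$ and the coefficients of the data. This combination can be computed from $m$, $n$ and $d$.
\end{corollary}

\begin{proof}
Since the degrees are bounded, the existence of admissible end states satisfying $(\mathcal T_r)$ is a first-order formula over the ordered field $\R$. Its quantifiers can be eliminated effectively by the Tarski--Seidenberg theorem \cite{BPR}.
\end{proof}

We do not claim that the numbers $K$ and $N$ above are optimal.

\section{The synchronization condition}\label{s:sync}

The simplest way to satisfy \eqref{e:mix} is to take all traces equal.

\begin{definition}
A wave is \emph{synchronized} if $u_h$ does not depend on $h\in\sM$.
\end{definition}

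By \eqref{e:mix}, every wave with $\mu=1$ is synchronized. So is every wave whose density is continuous at the node: the functions $r_h(u_h)$ then coincide, and letting $t\to\pm\infty$ shows that the maps $r_h$ coincide.

\begin{proposition}\label{p:sync}
A synchronized wave with given admissible end states exists if and only if $P_h$ does not depend on $h\in\sM$. It is then unique.
\end{proposition}

\begin{proof}
The traces agree if and only if the functions $\sigma_h+T_h$ agree. This means that the $P_h$ agree and the $\sigma_h$ agree.
\end{proof}

In general there are other waves, and they show that Theorem~\ref{t:moments} is sharp. We use the flux $f_h(\rho)=v_h\rho(1-\rho)$, $v_h>0$, for which \eqref{e:P} becomes
\begin{equation}\label{e:Pquad}
P_h(u)=\frac{u(1-u)}{Q_h(u)},\qquad Q_h=\frac{D_h\circ r_h}{v_h\Delta_h}.
\end{equation}

\begin{proposition}\label{p:sharp}
Each of the following occurs with $n=1$, quadratic fluxes and positive $C^\infty$ diffusivities.
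\begin{itemize}
\item[(a)] Given $m$, some admissible end states carry exactly $m!$ waves.
\item[(b)] Given $k_0\ge1$, some admissible end states carry no wave, although they satisfy $(\mathcal T_a)$ and the equations \eqref{e:moments} with $k\le k_0$ are solvable.
\end{itemize}
\end{proposition}

\begin{proof}
Take $\ell_h^-=0$, $\ell_h^+=1/2$, $v_1=\dots=v_m=1$ and $v_{m+1}=m$. These end states are admissible, and $\beta_{i,m+1}=1/m$. By \eqref{e:Pquad}, we can obtain any smooth positive $Q_h$ on $[0,1]$ by choosing $D_h$. Take $Q_i=1$ for $i\in\sI$, so that $U_i(t)=L(t)=1/(1+e^{-t})$.

(a) Fix distinct numbers $\sigma_1,\dots,\sigma_m$. Then $\frac1m\sum_iL(t-\sigma_i)=\Theta(L(t))$, where
\[
\Theta(y)=\frac1m\sum_i\frac{y}{y+e^{\sigma_i}(1-y)}
\]
is a smooth diffeomorphism of $[0,1]$. Define $P_{m+1}(\Theta(y))=\Theta'(y)y(1-y)$. The corresponding $Q_{m+1}$ is smooth and positive on $[0,1]$, and $\Theta\circ L$ is a trace for the outgoing road. Every permutation of the $\sigma_i$ gives a wave. These waves have the same outgoing trace, so no two of them are time translates.

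(b) Let $m=1$ and $0\ne\chi\in C_c^\infty(\R)$. For small $\varepsilon>0$, the function $U_2=L+\varepsilon\chi^{(k_0)}$ has positive derivative. Then $P_2=U_2'\circ U_2^{-1}$ is smooth, positive in $(0,1)$, and equal to $P_1$ near $0$ and $1$. So $(\mathcal T_a)$ holds on a piece of the diagonal. Integration by parts shows that $U_2'$ and $L'$ have the same moments up to order $k_0$. But $U_2\ne L$ and their means agree, so they are not translates of each other, and no wave exists.
\end{proof}

\section{Application to quadratic fluxes, $m\ge1$}\label{s:quad}

In this section the diffusivities are polynomials. They may be degenerate and need not be proportional to one another.

\begin{theorem}\label{t:quad}
Let $f_h(\rho)=v_h\rho(1-\rho)$, and let the $D_h$ be polynomials satisfying {\rm(D)}. Then every wave is synchronized. Hence admissible end states carry a wave if and only if the polynomial $Q_h$ in \eqref{e:Pquad} does not depend on $h\in\sM$, and this wave is unique.
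\end{theorem}

The case of affine $Q_h$ needs a separate argument, which is given in Appendix~\ref{a:gamma}. The traces are then the skew logistic distribution functions of \cite{SK}.

\begin{lemma}\label{l:gamma}
For $h\in\sA\cup\{j\}$, let $u_h$ be the inverse of $u\mapsto\sigma_h+a_h\ln u-b_h\ln(1-u)$, where $a_h,b_h>0$ and $\sigma_h\in\R$. If $u_j=\sum_i\beta_{i,j}u_i$, then $u_i=u_j$ for all $i\in\sA$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:quad}]
Given a wave, take $w$, $P$ and $R_h$ from Theorem~\ref{t:rational}, and let $\eta_0=\mathrm dw/P(w)$. By \eqref{e:Pquad}, the poles of $\eta_h=R_h^*\eta_0$ belong to $\{0,1,\infty\}$. Moreover, $R_h$ fixes $0$ and $1$, and $1$ is a simple pole of $\eta_0$.

Suppose first that $\eta_0$ has a pole $b\notin\{0,1\}$. Then $R_h^{-1}(b)=\{\infty\}$, and consequently $R_h^{-1}(1)=\{1\}$. Let $\Lambda$ be the M\"obius map that sends $0,1,b$ to $1,0,\infty$. The function $\Lambda\circ R_h$ has its only zero at $1$ and its only pole at $\infty$, so it equals $(1-u)^{N_h}$ for an integer $N_h\ge1$. With $y=\Lambda(w)$, identity \eqref{e:mix} reads
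\[
y^{1/N_j}=\sum_i\beta_{i,j}\,y^{1/N_i},\qquad0<y<1 .
\]
Distinct powers are linearly independent and $\beta_{i,j}>0$. So all $N_h$ are equal, and the wave is synchronized.

Otherwise, by the residue theorem, the poles of $\eta_0$ are exactly $0$ and $1$. They are simple, because $\eta_h$ has at most simple poles at these points. By \eqref{e:pull}, all poles of $\eta_h$ are simple, and they include $0$ and $1$. Hence $Q_h=a_h(1-u)+b_hu$ with $a_h,b_h>0$, and Lemma~\ref{l:gamma} applies.

The last assertion follows from Proposition~\ref{p:sync}.
\end{proof}

The following result extends to all $m$ the conditions found in \cite[Subsections~6.1 and~6.2]{CDMR} for $m=1$ and constant or linear diffusivities.

\begin{corollary}
Let $f_h(\rho)=v_h\rho(1-\rho)$ and $D_h(\rho)=\delta_h\rho^p$, where $\delta_h>0$ and $p\ge0$ is an integer.
\begin{itemize}
\item[(a)] If $p=0$, a wave exists if and only if there is a nonempty set $\sA\subset\sI$ such that
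\[
\frac{\delta_j}{v_j}=\sum_{i\in\sA}\alpha_{i,j}\frac{\delta_i}{v_i},\qquad j\in\sJ .
\]
\item[(b)] If $p\ge1$, admissible end states carry a wave if and only if the numbers $\ell_h^-/\ell_h^+$ and $v_hc_h\delta_h^{-1}(\ell_h^+)^{1-p}$ do not depend on $h\in\sM$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) The $Q_h$ agree if and only if $\Delta_h=\lambda\delta_h/v_h$ on $\sM$, for some $\lambda>0$. Necessity then follows from \eqref{e:adm}. Conversely, for small $\lambda$ and $h\in\sM$, take $\ell_h^-=0$ and $\ell_h^+$ with $f_h(\ell_h^+)=\lambda\delta_h/v_h$. On the other roads take the end states $0$ and $1$.

(b) The $Q_h$ are proportional if and only if the $r_h$ are. This means that the speeds have one sign and the ratios $\ell_h^-/\ell_h^+$ agree. Since $\Delta_h=|c_h|(\ell_h^+-\ell_h^-)$, equality of the $Q_h$ is then the second condition.
\end{proof}

Neither hypothesis of Theorem~\ref{t:quad} can be dropped.

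\begin{proposition}
For $m=2$ and $n=1$ there are non-synchronized waves
\begin{itemize}
\item[(a)] with cubic fluxes and diffusivities $\delta_h\rho$;
\item[(b)] with quadratic fluxes and positive rational diffusivities of degree at most one.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Take $\ell_h^-=0$, $\ell_h^+=1/2$, $(\delta_1,\delta_2,\delta_3)=(\frac{48}7,\frac{24}{23},24)$, and the strictly concave fluxes
\[
f_1=\tfrac87\rho(1-\rho)(3+\rho),\quad f_2=\tfrac4{23}\rho(1-\rho)(12-\rho),\quad f_3=4\rho(1-\rho)(2-\rho).
\]
Then $(\Delta_1,\Delta_2,\Delta_3)=(1,\frac12,\frac32)$, and
\[
P_1=\tfrac16(1-u)(5+u),\quad P_2=\tfrac1{12}(1-u)(25-u),\quad P_3=\tfrac14(1-u)(5-u).
\]
The traces with $\omega_h=0$ are, for $t\ge0$,
\[
u_1=1-\frac6{5e^t+1},\qquad u_2=1-\frac{24}{25e^{2t}-1},\qquad u_3=1-\frac4{5e^t-1}.
\]
They satisfy $u_3=\frac23u_1+\frac13u_2$.

(b) Take $\ell_h^-=0$, $\ell_h^+=3/4$, $(v_1,v_2,v_3)=(4,4,8)$, and
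\[
D_1=3,\qquad D_2=3\,\frac{9+4\rho}{9-4\rho},\qquad D_3=12\,\frac{9-4\rho}{9-8\rho}.
\]
Then $\beta_{1,3}=\beta_{2,3}=\frac12$, $Q_1=1$, $Q_2=\frac{3+u}{3-u}$ and $Q_3=\frac{3-u}{3-2u}$. If $y:\R\to(0,1)$ solves $y'=y(1-y)/(1+y)$, then
\[
u_1=\frac{9y}{(y+2)(2y+1)},\qquad u_2=\frac{3y}{y+2},\qquad u_3=\frac{3y}{2y+1}
\]
satisfy $u_h'=P_h(u_h)$ and $u_3=\frac12(u_1+u_2)$.
\end{proof}

\section{Application to logarithmic fluxes, $m\ge1$}\label{s:log}

Here $f_h(\rho)=-v_h\rho\ln\rho$ and $D_h=\delta_h$, with positive constants $v_h$ and $\delta_h$. If $c_h\ne0$, Proposition~\ref{p:single} shows that $y_h(t)=e^{c_h/v_h}\phi_h(c_ht)$ solves
\begin{equation}\label{e:y}
y'=-\kappa\,(y\ln y+\gamma),
\end{equation}
with parameters $\kappa_h=v_hc_h/\delta_h$ and $\gamma_h=e^{c_h/v_h}g_h(\ell_h^\pm)/v_h$. The numbers $e^{c_h/v_h}\ell_h^\pm$ are the two roots $y_-(\gamma_h)<y_+(\gamma_h)$ of $y\ln y+\gamma_h=0$; thus $0\le\gamma_h<e^{-1}$. The integral of $1/(y\ln y+\gamma)$ diverges at both roots, so $y_h$ never attains them.

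The following lemma is proved in Appendix~\ref{a:log}.

\begin{lemma}\label{l:log}
Let $\mathcal Y$ be the set of all solutions $y:\R\to(y_-(\gamma),y_+(\gamma))$ of \eqref{e:y}, for all $\kappa\ne0$ and $\gamma\in[0,e^{-1})$. Then $\mathcal Y\cup\{1\}$ is linearly independent.
\end{lemma}

\begin{theorem}\label{t:log}
For logarithmic fluxes and constant diffusivities, every wave is synchronized. Admissible end states carry a wave if and only if the numbers $\ell_h^-/\ell_h^+$ and $v_hc_h/\delta_h$ do not depend on $h\in\sM$, and this wave is unique.
\end{theorem}

\begin{proof}
We have $u_h=\bigl(y_h-y_h(-\infty)\bigr)/\bigl(y_h(\infty)-y_h(-\infty)\bigr)$. Since $\beta_{i,j}>0$, Lemma~\ref{l:log} shows that \eqref{e:mix} holds if and only if all $y_h$ coincide. This can be achieved by shifts exactly when the pairs $(\kappa_h,\gamma_h)$ coincide. Finally, $\ell_h^-/\ell_h^+=y_-(\gamma_h)/y_+(\gamma_h)$ is a strictly increasing function of $\gamma_h$.
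\end{proof}

For $m=1$, the waves with $\ell_1^-=0$ are determined in \cite[Proposition~7.4]{CDMR}. Part (b) below settles the remaining case.

\begin{corollary}
\begin{itemize}
\item[(a)] A wave with positive outgoing speeds exists if and only if there are $\kappa>0$ and a nonempty set $\sA\subset\sI$ such that
\[
\frac{\delta_j}{v_j}\,e^{-\kappa\delta_j/v_j^2}=\sum_{i\in\sA}\alpha_{i,j}\frac{\delta_i}{v_i}\,e^{-\kappa\delta_i/v_i^2},\qquad j\in\sJ .
\]
\item[(b)] If $m=1$, a wave with $\ell_1^->0$ exists if and only if $v_j=\alpha_{1,j}v_1$ and $v_j^2/\delta_j=v_1^2/\delta_1$ for all $j\in\sJ$. Every such wave is continuous at the node.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem~\ref{t:log}, a wave has $c_h=\kappa\delta_h/v_h$ and $\ell_h^\pm=e^{-\kappa\delta_h/v_h^2}y_\pm(\gamma)$ on $\sM$, with common $\kappa$ and $\gamma$.

(a) The displayed identity is $\Delta_j=\sum_i\alpha_{i,j}\Delta_i$, so it is necessary. Conversely, use the above end states with $\gamma=0$, and the end states $0$ and $1$ outside $\sM$.

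(b) Write $\ell_j^\pm=s_j\ell_1^\pm$. The speeds have one sign, so \eqref{e:adm} reads $v_js_j(\ln s_j+\ln\ell_1^\pm)=\alpha_{1,j}v_1\ln\ell_1^\pm$. Subtracting the two equations gives $v_js_j=\alpha_{1,j}v_1$, and then $s_j=1$. Thus $r_j=r_1$, which together with $u_j=u_1$ gives continuity. Also, $\kappa_j=\kappa_1$ becomes $v_j^2/\delta_j=v_1^2/\delta_1$. Conversely, under the two conditions any common end states with nonzero speed satisfy Theorem~\ref{t:log}.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{l:gamma}}\label{a:gamma}

Put $d_h=b_h-a_h$ and $\theta_h=\min\{a_h,b_h\}$. Euler's beta integral gives
\[
\hat u_h(\zeta)=\int_\R e^{\zeta t}\dd u_h(t)=e^{\sigma_h\zeta}\,\frac{\Gamma(1+a_h\zeta)\,\Gamma(1-b_h\zeta)}{(1-d_h\zeta)\,\Gamma(1-d_h\zeta)} .
\]
For real $\zeta$, the integral converges exactly when $-1/a_h<\zeta<1/b_h$. Since $\hat u_j=\sum_i\beta_{i,j}\hat u_i$, we deduce
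\begin{equation}\label{e:tails}
a_i\le a_j,\qquad b_i\le b_j,\qquad i\in\sA .
\end{equation}
Replacing every $u_h(t)$ by $1-u_h(-t)$ exchanges $a_h$ and $b_h$, so we may assume $a_j\le b_j$.

For real $x$ we have $|\Gamma(1+\ii x)|^2=\pi x/\sinh\pi x$. By Stirling's formula, $\arg\Gamma(1+\ii x)=x\ln|x|-x+\frac\pi4\sgn x+o(1)$ as $|x|\to\infty$. Hence, as $x\to\infty$,
\[
\hat u_h(\ii x)=\Lambda_h(x)\bigl(C_he^{\ii\tau_hx}+o(1)\bigr),
\]
where $C_h\ne0$, the real number $\tau_h-\sigma_h$ depends only on $(a_h,b_h)$, and
\[
\begin{array}{lll}
\Lambda_h=x\,e^{-\pi\theta_hx},&C_h>0,&\text{if }d_h=0,\\[2pt]
\Lambda_h=x^{-1/2}e^{-\pi\theta_hx},&\arg C_h=\frac{3\pi}4\sgn d_h,&\text{if }d_h\ne0 .
\end{array}
\]
In the second case the exact formula for the modulus also gives
\begin{equation}\label{e:modulus}
|\hat u_h(\ii x)|=|C_h|\,\Lambda_h(x)\Bigl(1-\frac1{2d_h^2x^2}+O(x^{-4})\Bigr).
\end{equation}

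Let $\Lambda$ be the asymptotically largest of the $\Lambda_i$, and let $\mathsf B=\{i\in\sA:\Lambda_i=\Lambda\}$. The real parts of the $C_i$, $i\in\mathsf B$, are nonzero and have one sign. So no frequency cancels in $\sum_{i\in\mathsf B}\beta_{i,j}C_ie^{\ii\tau_ix}$. A nonzero trigonometric polynomial is bounded and does not tend to zero. It follows first that $\Lambda_j=\Lambda$, and then that
\begin{equation}\label{e:lead}
\tau_i=\tau_j\quad(i\in\mathsf B),\qquad C_j=\sum_{i\in\mathsf B}\beta_{i,j}C_i .
\end{equation}
In particular $a_j=\theta_j\le\theta_i$ for all $i\in\sA$. Together with \eqref{e:tails}, this gives $a_i=a_j$ and $0\le d_i\le d_j$.

If $d_j=0$, all $d_i$ vanish. If $d_j>0$, no $d_i$ vanishes, since otherwise $\Lambda_i/\Lambda_j\to\infty$. In that case $\mathsf B=\sA$ and all $C_h$ have the same argument, so $|C_j|=\sum_i\beta_{i,j}|C_i|$. Inserting \eqref{e:modulus} into $|\hat u_j|\le\sum_i\beta_{i,j}|\hat u_i|$, we get
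\[
\sum_i\beta_{i,j}|C_i|\,\bigl(d_i^{-2}-d_j^{-2}\bigr)\le0 ,
\]
and again $d_i=d_j$ for all $i$. Thus in both cases $(a_i,b_i)=(a_j,b_j)$ and $\mathsf B=\sA$. Finally, \eqref{e:lead} gives $\sigma_i=\sigma_j$.\qed

\section{Proof of Lemma~\ref{l:log}}\label{a:log}

If $\gamma=0$, then $y=\exp(-be^{-\kappa t})$ with $b>0$, and $y$ is entire. For $\gamma>0$ we locate the singularity of $y$ closest to the real axis, and then show that it cannot be cancelled. Put $\lambda=-1-\ln y_-(\gamma)>0$; this is a strictly decreasing function of $\gamma$.

\smallskip\noindent\emph{Step 1. If $\gamma>0$, then $y$ extends to a holomorphic solution of \eqref{e:y} in the strip $S=\{0<\im t<\pi/(|\kappa|\lambda)\}$, with $|\im\ln y|\le\pi$. The extension is continuous on $\overline S$ and vanishes at exactly one point $t^*$, which lies on the upper edge.}

By scaling and complex conjugation we may take $\kappa=1$. Let $H$ be the open upper half-plane. For $y=re^{\ii\vartheta}\in\overline H$, $0\le\vartheta\le\pi$, set $G(y)=-y\ln y-\gamma$. This function is continuous on $\overline H$, and
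\begin{gather}
|G(y)|\le C(1+r)\ln(2+r),\label{e:G1}\\
\im G(y)=-r(\sin\vartheta\ln r+\vartheta\cos\vartheta)\ge-(1+\ln r)\im y\qquad(r>0).\label{e:G2}
\end{gather}
Since $G'(y_-)=\lambda$, separation of variables gives $y(t)=\Phi(e^{\lambda t})$ near $t=-\infty$. Here $\Phi$ is holomorphic near $0$ and real on the real axis, with $\Phi(0)=y_-$ and $\Phi'(0)>0$. This formula extends $y$ to a left half of $\overline S$. It maps the interior into $H$, and the upper edge into $(0,y_-)$.

Continue $y$ to the right along horizontal lines, by the flow of $y'=G(y)$. By \eqref{e:G1} the solutions stay bounded on bounded parts of $S$, and by \eqref{e:G2} they stay in $H$. The flow depends holomorphically on the initial value, so $y$ is holomorphic in $S$. Its derivative is bounded on bounded sets. Hence $y$ extends continuously to $\overline S$, and solves $y'=G(y)$ along the edges. On the lower edge it is the original solution, by uniqueness.

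Since $G<0$ on $[0,y_-)$, along the upper edge $y$ decreases and reaches $0$ at a finite point $t^*$. Just after that point $y\sim-\gamma(t-t^*)$, so $r<1$, $\vartheta>\pi/2$ and $\im G(y)>0$. Thus $y$ enters $H$, where it remains by \eqref{e:G2}.

\smallskip\noindent\emph{Step 2. Let $s=t-t^*$ tend to $0$ vertically from below. For every $K\ge1$ and $\varepsilon>0$,
\begin{equation}\label{e:exp}
y=\sum_{k=1}^Ks^kp_k(\ln|s|)+O\bigl(|s|^{K+1-\varepsilon}\bigr),
\end{equation}
where $p_k$ is a polynomial of degree $k-1$ with leading coefficient $\gamma(-\kappa)^k/k!$.}

We use the identity $y=-\kappa\int_0^s(\gamma+y\ln y)\dd s$. It gives $y\sim-\kappa\gamma s$, and then \eqref{e:exp} for $K=1$. Assume \eqref{e:exp} for some $K$, and write
\[
\ln y=\ln|s|+\text{const}+\ln\frac{y}{-\kappa\gamma s}.
\]
In the expansion of the last term, the coefficient of $s^k$ has degree at most $k$ in $\ln|s|$. Hence, for $k\le K$, the coefficient of $s^k$ in $y\ln y$ is $p_k(\ln|s|)\ln|s|$ plus a polynomial of degree at most $k-1$. The remainder is $O(|s|^{K+1-\varepsilon})$ for every $\varepsilon>0$. Integration gives \eqref{e:exp} for $K+1$, and the leading coefficient of $p_{k+1}$ is $-\kappa/(k+1)$ times that of $p_k$.

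\smallskip\noindent\emph{Step 3: conclusion.}
Suppose that a nonempty sum $\sum_la_ly_l$ is constant, with distinct $y_l\in\mathcal Y$ and nonzero $a_l$. Borel's theorem \cite[Chapter~VII]{La} states that exponentials of entire functions are linearly independent if no two exponents differ by a constant. This excludes the case where all $\gamma_l$ vanish.

Among the points $t_l^*$ with $\gamma_l>0$, choose one, $t^*$, with least imaginary part. The linear relation extends to the strip below $t^*$. If $\gamma_l=0$ or $t_l^*\ne t^*$, then $y_l$ does not vanish on the closed vertical segment from the real axis to $t^*$. By \eqref{e:y} it is $C^\infty$ there, so its expansion at $t^*$ has no logarithms. Comparing the coefficients of $s^k(\ln|s|)^{k-1}$, we obtain
\[
\sum_{l:\ t_l^*=t^*}a_l\gamma_l\kappa_l^k=0,\qquad k\ge2 .
\]
The nonzero numbers $\kappa_l$ in this sum are distinct. Indeed, $\kappa$ and $\im t^*$ determine $\lambda$, hence $\gamma$, and the real part of $t^*$ determines the shift of $y$. Vandermonde's formula now gives $a_l\gamma_l=0$, a contradiction.\qed

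{\small
\begin{thebibliography}{99}

\bibitem{BPR} S.~Basu, R.~Pollack and M.-F.~Roy. \emph{Algorithms in Real Algebraic Geometry}. Second edition, Springer, 2006.

\bibitem{vB} J.~von Below. Front propagation in diffusion problems on trees. In \emph{Calculus of Variations, Applications and Computations}, Pitman Res. Notes Math. Ser. 326, Longman, 1995.

\bibitem{Bi} P.~Billingsley. \emph{Probability and Measure}. Third edition, Wiley, 1995.

\bibitem{CDMR} A.~Corli, L.~di Ruvo, L.~Malaguti and M.~D.~Rosini. Traveling waves for degenerate diffusive equations on networks. \emph{Netw. Heterog. Media}, 12(3):339--370, 2017. Statements are numbered as in arXiv:1701.08032.

\bibitem{Fu} W.~Fulton. \emph{Intersection Theory}. Second edition, Springer, 1998.

\bibitem{GK} B.~H.~Gilding and R.~Kersner. \emph{Travelling Waves in Nonlinear Diffusion-Convection Reaction}. Birkh\"auser, 2004.

\bibitem{HI} E.~Hrushovski and M.~Itai. On model complete differential fields. \emph{Trans. Amer. Math. Soc.}, 355:4267--4296, 2003.

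\bibitem{La} S.~Lang. \emph{Introduction to Complex Hyperbolic Spaces}. Springer, 1987.

\bibitem{LW} M.~J.~Lighthill and G.~B.~Whitham. On kinematic waves. II. A theory of traffic flow on long crowded roads. \emph{Proc. Roy. Soc. London Ser. A}, 229:317--345, 1955.

\bibitem{LAR} J.~Lindberg, C.~Am\'endola and J.~I.~Rodriguez. Estimating Gaussian mixtures using sparse polynomial moment systems. arXiv:2106.15675.

\bibitem{MR} D.~Mugnolo and J.-F.~Rault. Construction of exact travelling waves for the Benjamin--Bona--Mahony equation on networks. arXiv:1302.2104.

\bibitem{NPT} M.~P.~Noordman, M.~van der Put and J.~Top. Autonomous first order differential equations. arXiv:1904.08152.

\bibitem{PP} J.~V.~Pereira and L.~Pirio. \emph{An Invitation to Web Geometry}. arXiv:1107.0595.

\bibitem{Ri} P.~I.~Richards. Shock waves on the highway. \emph{Operations Res.}, 4:42--51, 1956.

\bibitem{Ro} M.~Rosenlicht. The nonminimality of the differential closure. \emph{Pacific J. Math.}, 52:529--537, 1974.

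\bibitem{SMM} K.~K.~Sabirov, Kh.~Sh.~Matyokubov and D.~U.~Matrasulov. Burgers equation on networks: metric graph based approach. arXiv:2504.12232.

\bibitem{SK} P.~J.~van Staden and R.~A.~R.~King. The quantile-based skew logistic distribution. \emph{Statist. Probab. Lett.}, 96:109--116, 2015.

\end{thebibliography}
}

\end{document}
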